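\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\er}{\mathbb R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\BB}{\mathcal B}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A hereditary failure of Miljutin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a nonmetrizable compact space $K$ such that the Banach space $C(K)$
contains no isomorphic copy of $C(L)$ with $L$ nonmetrizable and of finite covering dimension.
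This settles a question of Koszmider, which was posed for isometric copies and zero-dimensional $L$.
The space $K$ is a separable convex Rosenthal compactum.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By Miljutin's theorem, the Banach space $C(K)$ is isomorphic to $C(2^\omega)$ for every uncountable metrizable compactum $K$,
and Pe\l czy\'nski \cite{Pe68} found a similar result for all compact groups.
In general, however, $C(K)$ need not be isomorphic to any $C(L)$ with $L$ zero-dimensional.
This was discovered by Koszmider \cite{Ko04}. Further examples are due to Avil\'es and Koszmider \cite{AK13} and,
assuming that the null ideal has cofinality $\omega_1$, to Plebanek \cite{Pl20}, who used a connected version of Kunen's $L$-space.
Under $\diamondsuit$, G\l odkowski \cite{Gl23} constructed, for every $1\le n\le\infty$, a space $K$ such that $\dim L=n$
whenever $C(L)$ is isomorphic to $C(K)$.

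One may still hope that every $C(K)$ can be compared with spaces coming from zero-dimensional compacta.
In one direction this is so: Ditor \cite{Di70} proved that $C(K)$ is always $1$-complemented in $C(L)$ for some zero-dimensional $L$
of the same weight as $K$. The other direction is the subject of the following question of Koszmider \cite[Question 1.2]{Ko16}.

\begin{quote}
{\em Given a nonmetrizable compact space $K$, is there a nonmetrizable totally disconnected compact space $L$ such that
$C(L)$ embeds linearly and isometrically into $C(K)$?}
\end{quote}

There are consistent counterexamples. By Holszty\'nski's theorem \cite{Ho66}, it is enough to have a nonmetrizable $K$ for which all
zero-dimensional continuous images of closed subspaces are metrizable. The connected Kunen space is of this kind
\cite[Theorem 3.4]{Pl20}, and several others are discussed in \cite{Ko16}. Those examples depend on additional axioms,
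and under Martin's axiom and the negation of CH any such space has to be hereditarily Lindel\"of and hereditarily separable
\cite[Proposition 4.2]{Ko16}. It was left open in \cite{Ko16} whether a positive answer to the question is consistent.

We show that the answer is negative in ZFC. It remains negative if we admit all isomorphic embeddings and all
spaces $L$ of finite covering dimension.

\begin{theorem}\label{main}
There is a compact space $K$ such that

\begin{enumerate}[(i)]
\item $K$ is a separable convex Rosenthal compactum of weight $\con$;
\item if $L$ is compact and $C(L)$ is isomorphic to a subspace of $C(K)$ then either $L$ is metrizable or $\dim L=\infty$.
\end{enumerate}
\end{theorem}

Thus every nonseparable space of the form $C(L)$ that embeds into $C(K)$ is a counterexample to the nonseparable version
of Miljutin's theorem, and it is not even isomorphic to the space of continuous functions on a finite-dimensional compactum.
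In particular, the case $n=\infty$ of G\l odkowski's theorem needs no additional axioms. We also prove that the weights of nonmetrizable
spaces satisfying \ref{main}(ii) are exactly the cardinals between $\omega_1$ and $\con$.

Our space contains the one-point compactification of a discrete set of size $\con$, so
the argument cannot go through closed subspaces of $K$.
The points of $K$ are real functions on the Cantor set. Let us call a multiple of the characteristic function of a singleton a {\em spike}.
The proof rests on the following features of $K$.

\begin{enumerate}[\bf K.1]
\item Locally constant functions are dense in $K$.
\item Large jumps of a function from $K$ are essentially confined to sets of low rank in a certain Schreier-type hierarchy.
\item Small spikes can be added to a function from $rK$, $r<1$, on a set of much higher rank, without leaving $K$.
\end{enumerate}

An embedding $T:C(L)\to C(K)$ associates with every $x\in K$ a signed measure $\mu_x$ on $L$.
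If $L$ is not metrizable then K.1 gives one point $x_0$ such that $\mu_{x_0}$ is changed by adding a spike at any of uncountably many places.
It follows from K.2 and K.3 that a small spike can typically move the mass of $\mu_x$ only by a small distance.
We then raise $x_0$ by many small steps in many independent directions.
If the mass followed these steps continuously, it would trace out cubes of large dimension, which is impossible when $\dim L<\infty$.
Hence some new mass must appear, that is, $\|\mu_x\|$ grows by a fixed amount. This can be repeated as many times as we wish,
contrary to the boundedness of $T$.

The hierarchy that we use is a metric variant of the Schreier families of Alspach and Argyros \cite{AA92}, and
Lemma \ref{averages} adapts the repeated averages of Argyros, Mercourakis and Tsarpalias \cite{AMT98}. Families of a similar
kind on uncountable sets go back to Benyamini and Starbird \cite{BS76}.
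Increasing the norms of representing measures step by step is a classical way of estimating operators on $C(K)$ spaces,
see Ditor \cite{Di73} and compare \cite{Pl15}.

\section{Preliminaries}

\subsection{Compact spaces}
All compact spaces are Hausdorff and all Banach spaces are real. A {\em Rosenthal compactum} is a pointwise compact set
of functions of the first Baire class on a Polish space.

We often use the following remark. If $K\sub\er^\Gamma$, $G$ is open in $K$ and $x\in G$ then there is a finite set $R\sub\Gamma$ such that
$G$ contains every point of $K$ that agrees with $x$ on $R$.

\subsection{Dimension}
We write $\dim$ for the covering dimension, see \cite{En95}. If $L$ is compact and $\dim L<n$ then every finite open cover of $L$
has a subordinated partition of unity in which at most $n$ functions are nonzero at any given point.

Lebesgue's covering theorem says that if an $n$-dimensional box is covered by finitely many closed sets, none of which meets two opposite faces,
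then some $n+1$ of these sets have a common point. We need its discrete form.

\begin{lemma}\label{lebesgue}
Let $X\sub\er^n$ be a product of $n$ nondegenerate closed intervals with integer endpoints. Suppose that the integer points of $X$
are labelled so that no label appears on two opposite faces. Then there is a unit cube in $X$ with integer vertices which carry at least $n+1$ labels.
\end{lemma}

\begin{proof}
For every label take the set of those points of $X$ that are within $1/2$, in the maximum metric, of an integer point with that label.
Apply Lebesgue's theorem to these sets.
\end{proof}

\subsection{The Cantor set}\label{cantor}
We consider $2^\omega$ with the metric $\rho(s,t)=2^{-n-1}$, where $n$ is the first place at which $s$ and $t$ differ.
A {\em cylinder} is the set of all sequences with a given finite initial segment. Any two cylinders are either disjoint or comparable by inclusion.
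The distance between two points lying in disjoint cylinders depends only on those cylinders. Therefore
{\em any two selectors of a family of pairwise disjoint cylinders are isometric}.

Say that a subset of $2^\omega$ is {\em large} if it is uncountable. For $m>1$, a set $\Lambda\sub (2^\omega)^m$ is {\em large} if
the section $\{t': (t,t')\in\Lambda\}\sub (2^\omega)^{m-1}$ is large for uncountably many $t\in 2^\omega$.
By induction on $m$, the sets that are not large form a $\sigma$-ideal. This ideal contains the sets $\{t: t_i=p\}$ and
$\{t: t_i=t_j\}$ for $i\neq j$, while $S^m$ is large for every uncountable $S$.

\begin{lemma}\label{rounds}
Let $V$ be a cylinder, let $\Lambda\sub V^m$ be large and let $r_0\ge 1$. There are pairwise disjoint cylinders $W_{r,i}\sub V$,
where $1\le r\le r_0$ and $1\le i\le m$, such that $\Lambda\cap\prod_i W_{r,i}$ is large for every $r$ and
$\diam \bigcup_r W_{r,i}\le 1/r_0$ for every $i$.
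\end{lemma}

\begin{proof}
By compactness, there is $p\in V^m$ such that every neighbourhood of $p$ meets $\Lambda$ in a large set.
Take cylinders $V_i\sub V$ of diameter at most $1/r_0$ with $p_i\in V_i$, and write $P=\{p_1,\ldots,p_m\}$.
We choose $W_{r,i}\sub V_i\sm P$ by induction on $r$.

Let $Y$ be the union of the cylinders chosen before step $r$. Since $\prod_i (V_i\sm Y)$ is a neighbourhood of $p$,
the set of those $t\in\Lambda\cap\prod_i (V_i\sm(Y\cup P))$ that have distinct coordinates is large.
The coordinates of any such $t$ can be separated by disjoint cylinders contained in the respective sets $V_i\sm (Y\cup P)$.
There are only countably many cylinders, so one choice serves a large set of $t$.
\end{proof}

\begin{lemma}\label{free}
Let $S_1,\ldots,S_n$ be disjoint uncountable sets and let $R_t$ be a finite set for every $t\in\bigcup_i S_i$.
Then there are $t_i\in S_i$ such that $t_j\notin R_{t_i}$ whenever $i\neq j$.
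\end{lemma}

\begin{proof}
Passing to subsets, we can assume that for some $b\ge 1$ we have $|R_t|\le b$ for all $t$ and $|S_i|=n^2b$ for all $i$.
If the points $t_i\in S_i$ are chosen uniformly and independently then the probability of failure is at most $n(n-1)/n^2<1$.
\end{proof}

\subsection{Schreier-type families}
Let $\SSS_0$ consist of the subsets of $2^\omega$ having at most one point. We declare that $F\in\SSS_{k+1}$ if, for some $n\ge 1$,
\[ \diam F\le 1/n \mbox{ and } F \mbox{ is a union of } n \mbox{ sets from } \SSS_k.\]
Clearly $\SSS_k\sub\SSS_{k+1}$, and every $\SSS_k$ is closed under taking subsets and isometric copies. By the remark on selectors in \ref{cantor},
if $W_p\ni p$ are pairwise disjoint cylinders, for $p$ in a finite set $I$, then
\begin{equation}\label{trace}
\{p\in I: W_p\cap F\neq\emptyset\}\in\SSS_k \mbox{ for every } F\in\SSS_k.
\end{equation}

\begin{lemma}\label{averages}
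Let $S\sub 2^\omega$ be infinite and let $s_0,\ldots,s_d:S\to 2^\omega$ be injective maps. For every $k\ge 0$ and $\tau>0$ there are a set
$I\sub S$ belonging to $\SSS_{k+1}$ and a probability measure $\nu$ on $I$ such that $\nu(J)\le\tau$ whenever
$J\sub I$ and $s_j[J]\in\SSS_k$ for some $j\le d$.
\end{lemma}

\begin{proof}
We argue by induction on $k$. Fix $n\ge 3/\tau$; passing to an infinite subset, assume that $\diam S\le 1/n$.
For $k=0$ take the uniform measure on any $n$ points of $S$.

Let $k\ge 1$. We choose successively pairs $(I_l,\nu_l)$, $l=1,\ldots,n$. Take $\rho_l\in (0,1]$ such that
$\rho(s_j(p),s_j(q))\ge\rho_l$ for all $j$ and all distinct $p,q\in \bigcup_{l'<l}I_{l'}$.
Let $(I_l,\nu_l)$ be given by the inductive assumption for the set $S\sm\bigcup_{l'<l}I_{l'}$, with $k-1$ and $\rho_l/n$ in place of $k$ and $\tau$.
Then $I=\bigcup_l I_l\in\SSS_{k+1}$, and we put $\nu=\frac1n\sum_l\nu_l$.

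Suppose that $J\sub I$ and $s_j[J]\in\SSS_k$. If $J$ has two points in $\bigcup_{l'<l}I_{l'}$ then $\diam s_j[J]\ge\rho_l$.
In that case $s_j[J]$ is a union of at most $1/\rho_l$ sets from $\SSS_{k-1}$, so $\nu_l(J\cap I_l)\le 1/n$.
This applies to all $l$ with $J\cap I_l\neq\emptyset$ except possibly the first two. Hence $\nu(J)\le 3/n\le \tau$.
\end{proof}

\section{A convex Rosenthal compactum}

\begin{construction}\label{construction}
For $k\ge 1$, a {\em generator of level $k$} is a function on $2^\omega$ of the form
\begin{equation}\label{gen}
g=\frac1k\sum_{t\in F}c_t\chi_{U_t},
\end{equation}
where $F\in\SSS_k$, $c_t\in[-1,1]$ and $U_t\ni t$ are pairwise disjoint cylinders.
We define $K$ to be the closed convex hull, in the product space $[-1,1]^{2^\omega}$, of the generators of all levels.
\end{construction}

The set $K$ is compact, convex and symmetric; in particular, $rK+r'K\sub K$ if $r,r'\ge 0$ and $r+r'\le 1$.
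Shrinking cylinders to points, we see that (\ref{gen}) defines an element of $K$ also when some of the pairwise disjoint sets $U_t$
are the singletons $\{t\}$. We write $e_t=\chi_{\{t\}}$; thus $e_t\in K$.

Let $D$ be the countable set of all locally constant functions on $2^\omega$ with rational values.
Taking rational convex combinations of generators with rational coefficients, we see that $D\cap rK$ is dense in $rK$ for every rational $r>0$.

Note also that {\em if the generator (\ref{gen}) is not constant on a cylinder $W$ then $W$ meets $F$}.
Indeed, in such a case some $U_t$ meets $W$ but does not contain it, so $t\in U_t\sub W$.

\begin{lemma}\label{upper}
Let $k\ge1$ and let $\nu$ be a probability measure on a finite set $I\sub 2^\omega$ such that $\nu(J)\le\tau$ for all $J\sub I$ from $\SSS_k$.
Suppose that $W_p\ni p$, $p\in I$, are pairwise disjoint cylinders and $p'\in W_p$. Then, for every $x\in K$ and $J\sub I$,
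\[ \sum_{p\in J}\nu(\{p\})\,|x(p')-x(p)|\le 2\tau+\frac2k\,\nu(J).\]
\end{lemma}

\begin{proof}
The left-hand side is a continuous convex function of $x$, so it is enough to consider generators.
If the level of $x$ exceeds $k$ then $|x|\le 1/k$ and the sum is at most $2\nu(J)/k$.
Otherwise the corresponding set $F$ is in $\SSS_k$. Only those $p$ for which $W_p$ meets $F$ contribute to the sum,
so by (\ref{trace}) it is at most $2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We already know that $K$ is convex and separable. It contains the discrete set $\{e_t:t\in 2^\omega\}$, so its weight is $\con$.

Take $x\in K$ and $k\ge1$, and let $S$ be the set of those $p$ for which
\[ \limsup_{p'\to p}|x(p')-x(p)|>4/k.\]
If $S$ were infinite then Lemma \ref{averages}, applied to the identity map and $\tau=1/k$, would give
a measure $\nu$ on a finite set $I\sub S$ contradicting Lemma \ref{upper} for $J=I$.
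Hence $x$ has only countably many points of discontinuity, and therefore it is of the first Baire class.
\end{proof}

Say that $t\in 2^\omega$ is {\em essential} for $\Phi\in C(K)$ if $\Phi(x+ue_t)\neq\Phi(x)$ for some $u\in\er$ and $x\in K$
such that $x+ue_t\in K$.

\begin{lemma}\label{essential}
Let $\Phi\in C(K)$ and let $H\sub 2^\omega$ be a dense set containing all the points that are essential for $\Phi$.
If $x,x'\in K$ agree on $H$ then $\Phi(x)=\Phi(x')$.
\end{lemma}

\begin{proof}
Put $w=x'-x\in 2K$. We first check that $w\chi_I\in 4K$ for every finite $I\sub 2^\omega$.
For $p\in I$ choose pairwise disjoint cylinders $W_p\ni p$ and points $p'\in W_p\cap H$, and consider the pointwise continuous linear map
\[ \Pi z=\sum_{p\in I}\big(z(p)-z(p')\big)e_p.\]
If $g$ is a generator of level $k$ then $|\Pi g|\le 2/k$ and, by (\ref{trace}), the support of $\Pi g$ is in $\SSS_k$.
Hence $\Pi g\in 2K$. It follows that $\Pi[K]\sub 2K$ and $w\chi_I=\Pi w\in 4K$.

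Now fix $0<r<1$ and an integer $N\ge 4/(1-r)$, and put $z_l=r(x+lw/N)\in rK$ for $l=0,\ldots,N$.
For $l<N$ all the points $z_l+(r/N)w\chi_I$ lie in $K$. Adding one point $t$ to $I$ does not change the value of $\Phi$, because either $w(t)=0$ or $t$ is not essential.
As $I$ increases, these points converge to $z_{l+1}$, so $\Phi(z_l)=\Phi(z_{l+1})$.
Thus $\Phi(rx)=\Phi(rx')$ and it remains to let $r\to 1$.
\end{proof}

\section{On subspaces of the Banach space $C(K)$}

Throughout this section $K$ is the space from Construction \ref{construction}, $L$ is a compact space and
$T:C(L)\to C(K)$ is a bounded operator such that $\|f\|\le\|Tf\|$ for all $f\in C(L)$.
For $x\in K$ let $\mu_x$ be the signed Radon measure on $L$ given by
\[ \int_L f\;{\rm d}\mu_x=Tf(x).\]
We write $|\mu_x|$ for its variation; note that $\|\mu_x\|=|\mu_x|(L)\le\|T\|$.

\subsection{The effect of a spike}

\begin{lemma}\label{flux}
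If $L$ is not metrizable then there are numbers $0<\beta<1/2$, $0<\delta\le\beta/2$, $\gamma>0$ and $\alpha$, a point $x_0\in(1-2\beta)K$,
an uncountable set $S\sub 2^\omega$ and functions $f_t\in C(L)$ with $\|f_t\|\le 1$ such that
\[ Tf_t(x_0)<\alpha \quad\mbox{and}\quad Tf_t(x_0+\delta e_t)>\alpha+\gamma \quad\mbox{for every } t\in S.\]
\end{lemma}

\begin{proof}
There are uncountably many points that are essential for some function from the range of $T$. Indeed, otherwise Lemma \ref{essential}
would show that all those functions factor through the restriction to one countable set of coordinates, and $C(L)$ would be separable.

Let $t$ be essential for $Tf$, where $\|f\|\le1$. We have $Tf(x+ue_t)\neq Tf(x)$ for some $x$ and $u>0$.
Multiplying both points by a number close to $1$, we can assume that they are in $(1-2\beta)K$ for a rational $\beta\in(0,1/2)$.
Subdividing the segment between them, we can assume that $u\le\beta/2$.
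The function $(x,u)\mapsto Tf(x+ue_t)-Tf(x)$ is defined and continuous on $(1-2\beta)K\times[0,\beta/2]$, so it is nonzero at some
$(x_0,\delta)$ with $x_0\in D$ and $\delta$ rational. Hence the required inequalities hold for $f_t=\pm f$ and some rationals $\alpha$ and $\gamma>0$.
Finally, uncountably many $t$ give the same $\beta,\delta,\gamma,\alpha$ and $x_0$.
\end{proof}

\begin{definition}\label{tame}
Let $\eta>0$ and $k\ge 1$. A function $f\in C(L)$ is {\em $(\eta,k)$-tame} if there are $d\ge1$, points $s_1,\ldots,s_d\in 2^\omega$
and a polynomial $P$ in $d$ variables with rational coefficients such that
\begin{align*}
&|Tf(x)-P(x(s_1),\ldots,x(s_d))|\le \eta/8 \quad\mbox{for } x\in K,\\
&|P(u)-P(v)|\le\frac{\eta k}{8d}\sum_{j=1}^d|u_j-v_j| \quad\mbox{for } u,v\in[-1,1]^d.
\end{align*}
\end{definition}

By the Stone--Weierstrass theorem, for any $f$ and $\eta$ there is $k$ such that $f$ is $(\eta,k)$-tame.
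The next lemma makes precise the statement that small spikes move the mass only by a small distance.
It is crucial that the bound on $u$ does not depend on $\tau$.

\begin{lemma}\label{spike}
Let $S\sub 2^\omega$ be uncountable and let the functions $f_t$, $t\in S$, be $(\eta,k)$-tame.
Suppose that $0<\beta<1$, $z\in(1-\beta)K$ and $0\le u\le\beta/(k+1)$.
Then for every $\tau>0$ there are $f^*\in C(L)$ and an uncountable set $S'\sub S$ such that
\[ |\mu_{z+ve_t}|\big(\{|f_t-f^*|>\eta\}\big)<\tau \quad\mbox{for all } t\in S' \mbox{ and } v\in\{0,u\}.\]
\end{lemma}

\begin{proof}
Suppose otherwise. Then, for every $f^*$, all but countably many $t\in S$ violate the inequality for some $v\in\{0,u\}$.

Shrinking $S$, we can assume that the tameness of all the functions $f_t$ is witnessed by the same $d$ and $P$, and by points $s_1(t),\ldots,s_d(t)$.
Put $s_0(t)=t$. Shrinking $S$ again and renumbering, we can assume that the maps $s_0,\ldots,s_{d'}$ are injective and the remaining ones are constant.
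After removing countably many points from $S$, every $(s_0(t),\ldots,s_{d'}(t))$ is a condensation point of the set of all such tuples.

Apply Lemma \ref{averages} to $s_0,\ldots,s_{d'}$, $k$ and $\tau'=\tau/(k\|T\|)$ to get $I\in\SSS_{k+1}$ and $\nu$.
For every $j\le d'$ fix pairwise disjoint cylinders $W^j_p\ni s_j(p)$, $p\in I$.
Given $p\in I$, let $S_p$ be the set of those $t\in S$ that satisfy $s_j(t)\in W_p^j$ for all $j\le d'$ and violate the inequality for $f^*=f_p$.
The sets $S_p$ are uncountable and pairwise disjoint.

By regularity of the measures, for $t\in S_p$ there are $v_t\in\{0,u\}$ and $h_t\in C(L)$ such that $\|h_t\|\le 1$,
$h_t$ vanishes outside the open set $\{|f_t-f_p|>\eta\}$, and $Th_t(z+v_te_t)>\tau/2$.
Take a finite set $R_t$ such that $Th_t>\tau/2$ at all the points of $K$ that agree with $z+v_te_t$ on $R_t$.
By Lemma \ref{free}, we can choose $t(p)\in S_p$ so that $t(q)\notin R_{t(p)}$ for $q\neq p$.
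The set $\{t(p):p\in I\}$ is isometric to $I$, so it belongs to $\SSS_{k+1}$ and
\[ x=z+\sum_{p\in I}v_{t(p)}e_{t(p)}\in (1-\beta)K+\beta K= K.\]
Hence the function $h=\sum_p\nu(\{p\})h_{t(p)}$ satisfies $Th(x)>\tau/2$, and there is $y\in L$ with $|h(y)|>\tau/(2\|T\|)=k\tau'/2$.
It follows that
\begin{equation}\label{big}
\nu(J)>k\tau'/2, \quad\mbox{where } J=\{p\in I: |f_{t(p)}(y)-f_p(y)|>\eta\}.
\end{equation}

On the other hand, for a suitable choice of signs the function $g=\sum_{p\in J}\pm\nu(\{p\})(f_{t(p)}-f_p)$ satisfies $g(y)\ge\eta\nu(J)$.
We estimate $\|Tg\|$ using Definition \ref{tame} and applying Lemma \ref{upper} to the image of $\nu$ under each injective map $s_j$
(the constant maps contribute nothing). This gives
\[ \eta\nu(J)\le\|g\|\le\|Tg\|\le\frac\eta4\nu(J)+\frac{\eta k}{8d}\cdot d\cdot\Big(2\tau'+\frac2k\nu(J)\Big)
=\frac\eta2\nu(J)+\frac{\eta k\tau'}{4}.\]
Thus $\nu(J)\le k\tau'/2$, which contradicts (\ref{big}).
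\end{proof}

\subsection{Staircases and grids}\label{grids}
In this subsection we fix numbers $0<\beta<1$ and $\eps,\theta>0$, an integer $N\ge1$ and a function $\sigma\in C(L)$ with $\|\sigma\|\le 1$.
We write $[N]=\{0,1,\ldots,N\}$.

An upper estimate for $|\mu_x|(E)$ need not survive a small perturbation of $x$, so we replace it by an open condition.
For a Borel set $E\sub L$ put
\[ O(E)=\{x\in K: T(\sigma h)(x)<\theta \mbox{ for some } h\in C(L) \mbox{ with } \chi_E\le h\le 2\}.\]
This set is open in $K$. The measure $|\mu_x|-\sigma\mu_x$ is nonnegative and its total mass is $\|\mu_x\|-T\sigma(x)$.
Integrating $h$, we get
\begin{equation}\label{defect}
|\mu_x|(E)\le\theta+2\big(\|\mu_x\|-T\sigma(x)\big) \quad\mbox{for } x\in O(E).
\end{equation}

By a {\em staircase in a cylinder $W$} we mean a function $\eps(\chi_{U_1}+\ldots+\chi_{U_N})$, where every $U_c\sub W$ is
a cylinder, a singleton or the empty set (repetitions are allowed). A staircase is {\em proper} if all $U_c$ are cylinders;
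there are only countably many proper staircases.
A map $\lambda=(\lambda_1,\ldots,\lambda_m):[N]^m\to(2^\omega)^m$ is {\em triangular} if $\lambda_i(a)$ depends only on $a_1,\ldots,a_i$.

\begin{lemma}\label{grid}
Let $W_1,\ldots,W_m$ be cylinders and let $\Lambda\sub\prod_iW_i$ be large. Suppose that we are given

\begin{enumerate}[(a)]
\item a finite indexed family $Z$ of functions on $2^\omega$ such that $z+w_1+\ldots+w_m\in(1-\beta)K$
whenever $z\in Z$ and $w_i$ is a staircase in $W_i$ for every $i$;
\item for all $t\in\Lambda$, $z\in Z$ and $a\in[N]^m$, an open set $G(t,z,a)\sub K$ containing the point $z+\eps\sum_i a_ie_{t_i}$;
\item for every $q$ in a finite set $Q$, numbers $\eta_q,k_q$ and a family $(f^q_t)_{t\in\Lambda}$ of $(\eta_q,k_q)$-tame functions.
\end{enumerate}

Call $a,b\in[N]^m$ {\em $q$-neighbours} if they differ in exactly one coordinate $i$ and $\eps|a_i-b_i|\le\beta/(k_q+1)$.
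Then there are a triangular map $\lambda:[N]^m\to\Lambda$ and a function $w=w_1+\ldots+w_m$, where $w_i$ is a proper staircase in $W_i$,
such that for every $z\in Z$

\begin{enumerate}[(i)]
\item $z+w\in G(\lambda(a),z,a)$ for all $a\in[N]^m$;
\item $z+w\in O\big(\{|f^q_{\lambda(a)}-f^q_{\lambda(b)}|>4\eta_q\}\big)$ for all $q\in Q$ and all $q$-neighbours $a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the case $m=1$. For $t\in\Lambda$ take a finite set $R^{-1}_t\ni t$ such that, for all $z$ and $a$,
the set $G(t,z,a)$ contains all the points of $K$ agreeing with $z+a\eps e_t$ on $R^{-1}_t$.
Put $U_0=W_1$ and $S_0=\Lambda$. At stage $a=0,1,\ldots,N$ we have cylinders $U_0\supseteq\ldots\supseteq U_a$ and an uncountable set $S_a\sub U_a$.
Write $v_a=\eps\sum_{1\le c\le a}\chi_{U_c}$; by (a), $z+v_a\in(1-\beta)K$ for all $z\in Z$.

Consider, one after another, all the triples $(z,q,b)$, where $b>a$ is a $q$-neighbour of $a$. For each of them apply Lemma \ref{spike} to
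the functions $f^q_t$, the point $z+v_a$, $u=(b-a)\eps$ and $\tau=\theta/2$, each time shrinking the set of indices $t$.
We arrive at an uncountable set $S_a'\sub S_a$ and, for every triple, a function $f^*$.
For every triple and $t\in S'_a$ take a continuous function $h_t:L\to[0,1]$ which equals $0$ where $|f^q_t-f^*|\le\eta_q$
and equals $1$ where $|f^q_t-f^*|\ge2\eta_q$. Then
\[ T(\sigma h_t)<\theta/2 \quad\mbox{at the points } z+v_a \mbox{ and } z+v_a+(b-a)\eps e_t.\]
Choose a finite set $R^a_t\supseteq R^{a-1}_t$ such that, for all the triples, this inequality holds at every point of $K$
which agrees on $R^a_t$ with one of those two points. Pick any $\lambda(a)\in S'_a$.

If $a<N$, note that every $t\in S'_a\sm R^a_{\lambda(a)}$ lies in a cylinder $U\sub U_a$ such that $U\cap R^a_{\lambda(a)}=\emptyset$ and $U\cap R^a_t=\{t\}$.
Let $U_{a+1}$ be a cylinder that serves an uncountable set $S_{a+1}$ of such $t$. This completes stage $a$.

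Put $w=v_N$. We claim that
\begin{equation}\label{agree}
w=v_a+(b-a)\eps e_{\lambda(b)} \mbox{ on } R^a_{\lambda(b)} \quad\mbox{whenever } 0\le a\le b\le N.
\end{equation}
Indeed, if $a<c\le b$ then $\lambda(b)\in S_c$, so $U_c$ meets $R^a_{\lambda(b)}\sub R^{c-1}_{\lambda(b)}$ exactly at $\lambda(b)$.
If $c>b$ then $U_c\sub U_{b+1}$ is disjoint from $R^b_{\lambda(b)}\supseteq R^a_{\lambda(b)}$.

Now (i) follows from (\ref{agree}) with $a=0$. To check (ii), let $a<b$ be $q$-neighbours and put $h=h_{\lambda(a)}+h_{\lambda(b)}$,
where both functions are those chosen at stage $a$ for the triple $(z,q,b)$.
Then $0\le h\le 2$, and $h\ge1$ wherever $|f^q_{\lambda(a)}-f^q_{\lambda(b)}|>4\eta_q$.
Applying (\ref{agree}) to the pairs $(a,a)$ and $(a,b)$, we get $T(\sigma h)(z+w)<\theta$, as required.
\medskip

Let now $m>1$ and assume that the lemma holds for $m-1$. Write the elements of $[N]^m$ as $(c,a')$, where $c\in[N]$.
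For every $t\in W_1$ such that $\Lambda_t=\{t':(t,t')\in\Lambda\}$ is large, apply the inductive assumption to $\Lambda_t$ and the following data:
the family of functions $z+c\eps e_t$, indexed by $(z,c)\in Z\times[N]$, the open sets $G((t,t'),z,(c,a'))$, and the functions $f^q_{(t,t')}$.
This is legitimate since $c\eps e_t$ is a staircase in $W_1$.
We obtain a triangular map $\lambda^t:[N]^{m-1}\to\Lambda_t$ and a sum of proper staircases in $W_2,\ldots,W_m$.
That sum is equal to one function $w'$ for all $t$ from an uncountable set $S$.

For $t\in S$, $z\in Z$ and $c\in[N]$ let $G'(t,z,c)$ be the intersection of all the sets
\[ G\big((t,\lambda^t(a')),z,(c,a')\big) \quad\mbox{and}\quad
O\big(\{|f^q_{(t,\lambda^t(a'))}-f^q_{(t,\lambda^t(b'))}|>4\eta_q\}\big),\]
where $a'\in[N]^{m-1}$, $q\in Q$ and $b'$ is a $q$-neighbour of $a'$. This is an open set containing $z+w'+c\eps e_t$.
Apply the case $m=1$ to the set $S$, the functions $z+w'$ for $z\in Z$, the sets $G'(t,z,c)$, and the families
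$(f^q_{(t,\lambda^t(a'))})_{t\in S}$, which are indexed by the pairs $(q,a')$ and have the parameters $\eta_q,k_q$.
We get points $t(0),\ldots,t(N)\in S$ and a proper staircase $w_1$ in $W_1$. Put
\[ w=w_1+w', \qquad \lambda(c,a')=\big(t(c),\lambda^{t(c)}(a')\big).\]
The map $\lambda$ is triangular. Since $z+w\in G'(t(c),z,c)$, we have (i), and also (ii) for neighbours with the same first coordinate.
For the remaining neighbours, (ii) is the second assertion of the case $m=1$.
\end{proof}

\subsection{The main argument}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $L$ is not metrizable and $\dim L<n$ for some integer $n\ge 1$.
Take $\beta,\delta,\gamma,\alpha,x_0,S$ and $f_t$ from Lemma \ref{flux}, and put $\zeta=\gamma/(2\|T\|)$.
\medskip

\noindent{\em Choice of parameters.}
We define integers $M_1\ge\ldots\ge M_n=1$ by downward induction. Given $M_j$ with $j\ge2$, put $\eta_j=\zeta/(16nM_j)$.
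Shrinking $S$, find $k_j$ such that $f_t$ is $(\eta_j,k_j)$-tame for all $t\in S$. Then take a multiple $M_{j-1}$ of $M_j$ such that
\begin{equation}\label{scales}
\delta/M_{j-1}\le\beta/(k_j+1).
\end{equation}
Next fix an integer
\begin{equation}\label{m}
m>8nM_1\|T\|/\gamma.
\end{equation}
For each $t$, the two inequalities from Lemma \ref{flux} persist under changes outside a finite set of coordinates.
Hence, shrinking $S$ once more, we find a cylinder $V\supseteq S$ of diameter at most $1/m$ such that,
for every $t\in S$ and every $x\in K$ agreeing with $x_0$ outside $V$,
\begin{equation}\label{local}
\begin{split}
&Tf_t(x)<\alpha \quad\mbox{if } x(t)=x_0(t),\\
&Tf_t(x)>\alpha+\gamma \quad\mbox{if } x(t)=x_0(t)+\delta.
\end{split}
\end{equation}

Let $\BB$ be a finite open cover of $[-1,1]^m$ by sets of diameter less than $\zeta/(2M_1)$ in the maximum metric.
As $\dim L<n$, for every $t\in S^m$ there is a partition of unity $(g^B_t)_{B\in\BB}$ on $L$, with at most $n$ functions nonzero at any point, such that
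\begin{equation}\label{cover}
g^B_t(y)>0 \mbox{ implies } (f_{t_1}(y),\ldots,f_{t_m}(y))\in B.
\end{equation}
Put $\eta_1=1/(5n^2)$. There are $k_1$ and a large set $\Lambda\sub S^m$ such that $g^B_t$ is $(\eta_1,k_1)$-tame for all $t\in\Lambda$ and $B\in\BB$.
Take a multiple $N$ of $M_1$ such that $\eps=\delta/N$ satisfies $\eps\le\beta/(k_1+1)$.

Let $(f^q_t)_{t\in\Lambda}$, $q\in Q$, be the list of the following families:

\begin{enumerate}[--]
\item $(f_{t_i})_{t\in\Lambda}$ with the parameters $\eta_j,k_j$, for $1\le i\le m$ and $2\le j\le n$;
\item $(g^B_t)_{t\in\Lambda}$ with the parameters $\eta_1,k_1$, for $B\in\BB$.
\end{enumerate}

Given a triangular map $\lambda:[N]^m\to\Lambda$, denote by $E(\lambda)$ the union of the sets
$\{|f^q_{\lambda(a)}-f^q_{\lambda(b)}|>4\eta_q\}$ over all $q\in Q$ and all $q$-neighbours $a,b$.
The number of these sets is at most $\ell=|Q|(N+1)^{2m}$. We put $\theta=\gamma/(24\ell)$.
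\medskip

\noindent{\em The use of dimension.}
Fix for a while a triangular map $\lambda:[N]^m\to\Lambda$ and write $\vf_i(a,y)=f_{\lambda_i(a)}(y)$.
Let $a[i,p]$ denote $a$ with the $i$th coordinate replaced by $p$. For an interval $P=[p,p']$ with endpoints in $[N]$ put
\[ \partial_i(a,P,y)=\vf_i(a[i,p'],y)-\vf_i(a[i,p],y).\]
Divide $[0,N]$ into $M_j$ closed intervals of equal length and call them {\em $j$-intervals}.
Let $A$ be the set of the left endpoints of the $1$-intervals, so $|A|=M_1$.
For $c\in A$ let $P_j(c)$ be the $j$-interval containing the $1$-interval that starts at $c$.
Given $a\in A^m$ and $y\in L$, say that an index $i\le m$ is {\em active at $(a,y)$} if
\[ |\partial_i(a,P_j(a_i),y)|\ge\zeta/M_j \quad\mbox{for all } j=1,\ldots,n.\]

\noindent{\sc Claim 1.} If $y\notin E(\lambda)$ and $a\in A^m$ then fewer than $n$ indices are active at $(a,y)$.
\medskip

Suppose that $i_1<\ldots<i_n$ are active. Let $X$ be the set of those $b\in[N]^m$ for which $b_{i_j}\in P_j(a_{i_j})$ for $j=1,\ldots,n$
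and $b_i=a_i$ for the remaining $i$. We treat $X$ as the set of integer points of an $n$-dimensional box.

Let $p$ be an endpoint of $P_j(a_{i_j})$ and let $b\in X$ satisfy $b_{i_j}=p$.
Replace, one at a time, the coordinates $i_1,\ldots,i_{j-1}$ of $b$ by those of $a$.
Each of them changes by at most $N/M_{j-1}$. By (\ref{scales}) and since $y\notin E(\lambda)$, every such step changes $\vf_{i_j}(\cdot,y)$ by at most $4\eta_j$.
The resulting point agrees with $a[i_j,p]$ on the first $i_j$ coordinates, so by triangularity
\[ |\vf_{i_j}(b,y)-\vf_{i_j}(a[i_j,p],y)|\le \zeta/(4M_j)\]
(for $j=1$ the left-hand side is zero). As $i_j$ is active, it follows that
\begin{equation}\label{faces}
|\vf_{i_j}(b,y)-\vf_{i_j}(b',y)|\ge\zeta/(2M_j)\ge\zeta/(2M_1)
\end{equation}
whenever $b,b'\in X$ lie on the two opposite faces in the $j$th direction.

Label every $b\in X$ by some $B\in\BB$ such that $g^B_{\lambda(b)}(y)\ge1/n$.
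By (\ref{cover}) and (\ref{faces}), no label appears on two opposite faces.
Since $y\notin E(\lambda)$ and $\eps\le\beta/(k_1+1)$, along an edge of a unit cube each of the numbers $g^B_{\lambda(b)}(y)$ changes by at most $4\eta_1$.
So between any two vertices of the cube it changes by at most $4n\eta_1<1/n$.
Therefore, if $b$ is a fixed vertex of a unit cube then $g^B_{\lambda(b)}(y)>0$ for every label $B$ that appears on that cube.
There are at most $n$ such $B$, which contradicts Lemma \ref{lebesgue}.
\medskip

\noindent{\sc Claim 2.} Suppose that $x\in K$ satisfies, for all $a\in[N]^m$ and $i\le m$,
\begin{equation}\label{ends}
Tf_{\lambda_i(a)}(x)<\alpha \mbox{ if } a_i=0, \qquad Tf_{\lambda_i(a)}(x)>\alpha+\gamma \mbox{ if } a_i=N.
\end{equation}
Then $|\mu_x|(E(\lambda))>\gamma/8$.
\medskip

Suppose that $|\mu_x|(E(\lambda))\le\gamma/8$. Fix $i$ and all the coordinates of $a\in A^m$ except the $i$th one.
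The function $\partial_i(a,[0,N],\cdot)$ is bounded by $2$ and, by (\ref{ends}), its integral with respect to $\mu_x$ exceeds $\gamma$.
As $\zeta\|\mu_x\|\le\gamma/2$, the set
\[ Y=\{y\in L: |\partial_i(a,[0,N],y)|\ge\zeta\}\]
satisfies $|\mu_x|(Y)\ge\gamma/4$, and so $|\mu_x|(Y\sm E(\lambda))\ge\gamma/8$.

The increment $\partial_i(a,P,y)$ is an additive function of the interval $P$. Hence for $y\in Y$ we can successively choose
$[0,N]=P_n\supseteq\ldots\supseteq P_1$, where $P_j$ is a $j$-interval and $|\partial_i(a,P_j,y)|\ge\zeta/M_j$.
In other words, $i$ is active at $(a,y)$ for at least one of the $M_1$ possible values of $a_i$.

Consider on $A^m\times(L\sm E(\lambda))$ the product of the uniform probability and $|\mu_x|$.
We have shown that every $i\le m$ is active on a set of measure at least $\gamma/(8M_1)$.
By Claim 1, $m\gamma/(8M_1)\le n\|T\|$, contrary to (\ref{m}).
\medskip

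\noindent{\em Increasing the norm.}
Fix an integer $r_0>2\|T\|/\theta$. Let the cylinders $W_{r,i}\sub V$ be given by Lemma \ref{rounds} and put $\Lambda_r=\Lambda\cap\prod_iW_{r,i}$.

For a fixed $i$, every selector of $\{W_{r,i}:r\le r_0\}$ has $r_0$ points and diameter at most $1/r_0$, so it is in $\SSS_1$.
As $\diam V\le1/m$, every selector of the whole family $\{W_{r,i}: r\le r_0, i\le m\}$ is in $\SSS_2$.
Hence $\sum_{r,i}\chi_{U_{r,i}}\in2K$ whenever each $U_{r,i}\sub W_{r,i}$ is a cylinder, a singleton or empty.
Consequently, for any staircases $w_{r,i}$ in $W_{r,i}$,
\begin{equation}\label{room}
x_0+\sum_{r,i}w_{r,i}\in(1-2\beta)K+2N\eps K\sub(1-\beta)K,
\end{equation}
because $2N\eps=2\delta\le\beta$.

We define points $x_r=x_{r-1}+\sum_iw_{r,i}\in K$ for $r=1,\ldots,r_0$, where $w_{r,i}$ is a staircase in $W_{r,i}$, so that
\begin{equation}\label{growth}
\|\mu_{x_r}\|>\|\mu_{x_{r-1}}\|+\theta/2.
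\end{equation}
Given $x_{r-1}$, choose $\sigma\in C(L)$ such that $\|\sigma\|\le1$ and $T\sigma(x_{r-1})>\|\mu_{x_{r-1}}\|-\theta/2$.
For $t\in\Lambda_r$ and $a\in[N]^m$ let $G(t,x_{r-1},a)$ be the open set of those $x\in K$ for which

\begin{enumerate}[--]
\item $Tf_{t_i}(x)<\alpha$ for every $i$ with $a_i=0$;
\item $Tf_{t_i}(x)>\alpha+\gamma$ for every $i$ with $a_i=N$;
\item $T\sigma(x)>\|\mu_{x_{r-1}}\|-\theta/2$, in case $a=(0,\ldots,0)$.
\end{enumerate}

The function $x_{r-1}$ agrees with $x_0$ outside $V$ and on the disjoint cylinders $W_{r,1},\ldots,W_{r,m}$.
So, by (\ref{local}) and (\ref{room}), this set contains $x_{r-1}+\eps\sum_ia_ie_{t_i}$.
By (\ref{room}) again, we can apply Lemma \ref{grid} to $\Lambda_r$ and $Z=\{x_{r-1}\}$, with our $\beta,\eps,\theta,N,\sigma$ and $Q$.
We get $\lambda$ and $w$, and put $x_r=x_{r-1}+w$.

By \ref{grid}(i), the point $x_r$ satisfies (\ref{ends}) and $T\sigma(x_r)>\|\mu_{x_{r-1}}\|-\theta/2$.
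Claim 2, \ref{grid}(ii) and (\ref{defect}) now give
\[ 3\ell\theta=\gamma/8<|\mu_{x_r}|(E(\lambda))\le\ell\Big(\theta+2\big(\|\mu_{x_r}\|-T\sigma(x_r)\big)\Big).\]
Thus $\|\mu_{x_r}\|>T\sigma(x_r)+\theta$, and (\ref{growth}) follows.

Finally, (\ref{growth}) yields $\|\mu_{x_{r_0}}\|>r_0\theta/2>\|T\|$. This contradiction completes the proof.
\end{proof}

\subsection{Consequences}
If $K'$ is a continuous image of $K$ then $C(K')$ embeds into $C(K)$, so $K'$ also satisfies \ref{main}(ii).
In particular, every finite-dimensional continuous image of $K$ is metrizable. We can also determine all the possible weights of such examples.

\begin{corollary}\label{weights}
The following are equivalent for an uncountable cardinal $\kappa$.

\begin{enumerate}[(i)]
\item $\kappa\le\con$.
\item There is a separable compact convex set $K'$ of weight $\kappa$ such that $C(K')$ contains no isomorphic copy of
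a nonseparable space $C(L)$ with $\dim L<\infty$.
\item There is a compact space $K'$ of weight $\kappa$ such that $C(K')$ contains no isomorphic copy of
a nonseparable space $C(L)$ with $L$ zero-dimensional.
\end{enumerate}
\end{corollary}

\begin{proof}
For $(i)\to(ii)$ take $\Gamma\sub2^\omega$ of size $\kappa$ and let $K'$ be the set of the restrictions of elements of $K$ to $\Gamma$.
The restrictions of $e_t$, $t\in\Gamma$, form a discrete set, so $K'$ has weight $\kappa$. The implication $(ii)\to(iii)$ is trivial.

Assume $(iii)$. Then $K'$ is $ccc$, as otherwise $C(K')$ would contain $c_0(\omega_1)$, which is isomorphic to the space of continuous functions on
the one-point compactification of a discrete set of size $\omega_1$.
Moreover, $K'$ cannot be mapped onto $[0,1]^{\omega_1}$, since integration against product measures embeds $C(2^{\omega_1})$ into $C([0,1]^{\omega_1})$.
We now use two theorems of Shapirovskii, see \cite{Ju80}. The first one says that in a compact space which does not map onto $[0,1]^{\omega_1}$
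the points of countable $\pi$-character form a dense set. The second one says that a regular $ccc$ space of countable $\pi$-character has at most $\con$
regular open sets. A space and its dense subspace have the same number of regular open sets, so $\kappa\le\con$.
\end{proof}

Unlike the space from \cite{Pl20}, an example as in Theorem \ref{main} cannot be made Corson compact in ZFC,
because under Martin's axiom and the negation of CH every $ccc$ Corson compactum is metrizable, see \cite{Ne84}.
Let us also note that the theorem concerns subspaces of $C(K)$ and not its quotients.
The set $\{0\}\cup\{e_t:t\in2^\omega\}$ is closed in $K$, so $c_0(\con)$ is a quotient of $C(K)$, and our space has no bearing on the topological
Question 1.1(2) from \cite{Ko16}. We have not been able to decide whether every nonmetrizable compact space $L$ for which $C(L)$ embeds into $C(K)$
must contain a copy of the Hilbert cube.

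\end{document}
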